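\documentclass{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Bord}{\mathcal{B}ord^{\,r,\mathrm{oc}}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Ib}{\mathbb{I}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the classification of\\ open-closed $r$-spin topological field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

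\begin{abstract}
Stern and Szegedy classified 2-dimensional open-closed $r$-spin topological field theories by knowledgeable $\Lambda_r$-Frobenius algebras. We give a short proof of their theorem, for every $r\ge0$ and every symmetric monoidal target. It uses no Morse theory, no combinatorial model of $r$-spin structures and no earlier classification of field theories. A few Frobenius algebra identities bring every morphism into a standard form. Uniqueness of this form reduces to holonomy computations on a holed disc, an annulus and a one-holed torus. We also make explicit one axiom which the classification requires.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

An oriented topological field theory in dimension 2 amounts to a commutative Frobenius algebra \cite{Abr,Koc}, and an open-closed one amounts to a knowledgeable Frobenius algebra \cite{Laz,MS,LP}. Each statement is a presentation of a bordism category. In each case the hard part is to show that the evident relations suffice.

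The same question can be asked for surfaces with an $r$-spin structure. Here $r=1$ gives oriented surfaces, $r=2$ spin surfaces, and $r=0$ framed surfaces. The spin case is discussed in \cite{MS}, and the general case was treated by Stern and Szegedy \cite[Thm.\,5.2.1]{SS}. Their proof draws on the normal form theorem of \cite{LP}, on two combinatorial models of $r$-spin surfaces \cite{RS,DK} and a dictionary between them, on the classification of open theories in \cite{Ste16}, and on Dehn twist generators for mapping class groups in all genera. The purpose of this paper is to give a direct proof which needs none of these.

\subsection*{Classification}

Let $\Bord$ be the open-closed $r$-spin bordism category. Let $\Fc$ be the symmetric monoidal category freely generated by a knowledgeable $\Lambda_r$-Frobenius algebra. The interval and the $r$-spin circles form such an algebra in $\Bord$, and the theorem says that the resulting functor
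\[
G:\Fc\longrightarrow\Bord
\]
is an equivalence (Theorem~\ref{thm:main}).

One point of the statement needs care. The maps from the closed to the open sector must form an algebra morphism which commutes with the Nakayama automorphisms. This condition is not among those printed in \cite{SS}, although it appears to be intended. We include it, since the theorem is false without it (Remark~\ref{rmk:axiom}).

By duality it is enough to study morphisms to the monoidal unit. We single out certain \textsl{standard words} in $\Fc$ and prove two things.
\begin{enumerate}
\item Every morphism to the unit is a tensor product of standard words. This is pure algebra.
\item Every connected bordism to $\emptyset$ is the image of exactly one standard word.
\end{enumerate}
For the second statement we first cut off a collar of each boundary component which is not a parametrised circle. Up to isotopy this involves no choice, so it separates the open sector from the closed one. Genus zero is then governed by the braid group. In higher genus we cut along a single nonseparating curve and use induction. Two curves which cross once lie in a one-holed torus, where one axiom says that they give the same word, and any two nonseparating curves are joined by a chain of such pairs. In particular, we never have to classify $r$-spin surfaces, or to treat small genus or the parity of $r$ separately.

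\subsection*{Earlier work}

The theorem and the algebraic structure in it are those of \cite{SS}. The shape of the standard words is modelled on the normal form of \cite{LP}. Proving a classification by comparing systems of cuts is an established method, used for open-closed and Klein theories in \cite{AN}. Closely related ideas are the passage from genus zero to all genera in \cite{DM} and the genus filtration in \cite{Ste25}, which is controlled by curve complexes. The crossed algebras of \cite{Tur} have analogous commutativity and torus axioms. The description of tangential structures by winding numbers is classical \cite{HJ,RW}, and was applied to extended $r$-spin theories in \cite{CS}. The surgery in Lemma~\ref{lem:curves} is Lickorish's \cite{Lic}. Our contribution is to combine these ideas into a short proof of the $r$-spin theorem. The only results we quote are elementary covering space theory, the Poincar\'e--Hopf theorem, and textbook surface topology, listed in Section~\ref{sec:curves}.

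\subsection*{Structure of the paper}

Section~\ref{sec:bord} recalls the bordism category and collects the topology. Section~\ref{sec:alg} contains the algebra, including statement~1 above. In Section~\ref{sec:tft} we construct $G$, prove statement~2, and deduce the classification.

\section{The open-closed \texorpdfstring{$r$}{r}-spin bordism category}\label{sec:bord}

\subsection{\texorpdfstring{$r$}{r}-spin bordisms}

Fix $r\ge0$, with $\Zb/0=\Zb$. We work with the category of \cite[Sec.\,2]{SS}. An \textsl{open-closed bordism} is a compact oriented surface with corners whose boundary is divided into a free part and a parametrised part. The components of the parametrised part are intervals and circles. Each is incoming or outgoing and carries the germ of a collar.

An \textsl{$r$-spin structure} is a lift of the oriented frame bundle to the $r$-fold cover of $GL_2^+(\mathbb R)$, or to the universal cover if $r=0$. On an \textsl{$r$-spin bordism} the collars are $r$-spin embeddings of fixed models. There is one model $I$ for intervals, and there is a model $S_x$ for circles for each \textsl{label} $x\in\Zb/r$. The objects of $\Bord$ are finite disjoint unions of models. Its morphisms are $r$-spin bordisms up to $r$-spin diffeomorphisms compatible with the collars. No condition is imposed along the free boundary.

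\subsection{Holonomy}

Let $U\Sigma$ be the circle bundle of tangent directions of $\Sigma$. It is fibrewise homotopy equivalent to the frame bundle. An $r$-spin structure is therefore the same as a principal $\Zb/r$-covering of $U\Sigma$ in which a full clockwise turn in a fibre has monodromy $1$.

On the core of each model collar fix a base point, the direction of time at that point, and a lift of this direction to the covering. Time points into $\Sigma$ at incoming boundaries and out of $\Sigma$ at outgoing ones. An $r$-spin collar is determined by the underlying collar and the image of the chosen lift. Write $P\subset\Sigma$ for the set of base points.

A path in $U\Sigma$ which is closed, or which joins the time directions at two base points, now has a \textsl{holonomy} $w\in\Zb/r$. We regard an immersed curve as a path in $U\Sigma$ by means of its tangent. The label $x$ is the holonomy of the core of $S_x$, oriented so that it crosses the time direction from left to right. Thus a disc with outgoing boundary has label $1$, and a disc with incoming boundary has label $-1$, as in \cite{SS}.

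Covering space theory gives the following.
\begin{itemize}
\item[(H1)] Holonomy is homotopy invariant and additive under concatenation, also across gluings. The difference of two holonomy functions on $\Sigma$ vanishes on the fibres of $U\Sigma$, so it is a homomorphism $H_1(\Sigma,P)\to\Zb/r$.
\item[(H2)] A diffeomorphism of the underlying bordisms lifts to an equivalence of $r$-spin bordisms if and only if it preserves holonomy. By (H1), it suffices to test this on paths whose projections generate $H_1(\Sigma,P)$.
\item[(H3)] A collared circle in the interior of $\Sigma$ has an $r$-spin parametrisation by exactly one $S_x$, unique up to a deck transformation. So we can cut along it. Isotopies lift to the covering. Hence, up to deck transformations at the cuts, the pieces depend only on the isotopy class of the system of cuts.
\end{itemize}
If $\Sigma$ is immersed in the plane, with time pointing upwards at all base points, the plane induces an $r$-spin structure on $\Sigma$. Its holonomy is the clockwise rotation number, which we denote by $\rot$.

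\subsection{Curves and mapping classes}\label{sec:curves}

We use two planar models. In both, the outer circle is outgoing and has its base point at the top.
\begin{itemize}
\item $D_n$ is a disc with $n$ equal round holes in a horizontal row. The holes are incoming circles with base points at their tops.
\item $E_m$ is an annulus whose hole has a flat top side containing $m$ incoming intervals. The rest of the inner boundary is free.
\end{itemize}
Number the inputs from left to right. Let $\gamma_i$ be an arc from the $i$-th incoming base point to the outgoing one which runs upwards throughout. A \textsl{marking} of a bordism is a diffeomorphism from one of these models which respects the collars, but not necessarily the numbering of the inputs.

Besides the classification of compact oriented surfaces, we need three standard facts.
\begin{itemize}
\item[(T1)] Collars and tubular neighbourhoods are unique up to isotopy. So are orientation-preserving embeddings of a disc in the interior of a connected surface \cite[Ch.\,4 and 8]{Hir}.
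\item[(T2)] Up to isotopy, two markings by $D_n$ differ by a product of Dehn twists about the holes, half twists, and their inverses \cite[Sec.\,9.1 and Prop.\,3.19]{FM}. The $i$-th \textsl{half twist} is the end of an isotopy of the plane which exchanges holes $i$ and $i+1$ by translations, with hole $i$ passing below.
\item[(T3)] Up to isotopy, two markings by $E_m$, $m\ge1$, differ by a power of the \textsl{rotation} which moves each interval clockwise to the position of the next one. This is a restatement of the fact that the Dehn twist generates the mapping class group of an annulus \cite[Prop.\,2.4]{FM}.
\end{itemize}
In positive genus we only need the next lemma. Curves in it are simple, closed and contained in the interior.

\begin{lemma}\label{lem:curves}
Any two nonseparating curves $\alpha,\beta$ on a connected surface $\Sigma$ are joined, up to isotopy, by a finite sequence of nonseparating curves in which neighbours cross exactly once.
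\end{lemma}

\begin{proof}
Make $\alpha$ and $\beta$ transverse and use induction on the number $k$ of crossings. The case $k=1$ is trivial.

If $k=0$, cut along both curves. Since neither separates, we can pair the two sides of $\alpha$ with the two sides of $\beta$ so that paired sides lie in the same component. Join the paired sides by disjoint arcs. This is possible because an arc between distinct boundary circles does not disconnect. The arcs close up to a curve which crosses $\alpha$ and $\beta$ once each, and is therefore nonseparating.

If $k\ge2$, let $b$ be an arc of $\beta$ between consecutive crossings. Its ends divide $\alpha$ into arcs $a_1,a_2$. The classes of $a_1\cup b$ and $a_2\cup b$ in $H_1(\Sigma,\partial\Sigma;\Zb/2)$ add up to $[\alpha]\ne0$. So one of these curves, say $a_1\cup b$, is nonseparating. Round each of its two corners into the quadrant it bounds, and push $a_1$ off $\alpha$ and $b$ off $\beta$. Each arc has to change sides at most once. The resulting curve crosses $\alpha$ at most once and $\beta$ at most $(k-2)+1$ times, so the induction hypothesis applies to both pairs.
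\end{proof}

\section{Frobenius algebras}\label{sec:alg}

\subsection{Knowledgeable \texorpdfstring{$\Lambda_r$}{Lambda\_r}-Frobenius algebras}

Let $\Sc$ be a symmetric monoidal category with unit $\Ib$ and symmetry $\sigma$. We write morphisms as formulas in which each variable occurs exactly once. Such a formula is just a name for a string diagram, so our computations are valid in any $\Sc$.

Let $A$ be a Frobenius algebra in $\Sc$, with structure maps $\mu,\eta,\Delta,\eps$. Let $C=\{C_x\}_{x\in\Zb/r}$ be a \textsl{graded Frobenius algebra}. By this we mean objects with morphisms
\[
\mu_{x,y}:C_x\otimes C_y\to C_{x+y-1},\quad \eta_1:\Ib\to C_1,\quad
\Delta_{x,y}:C_{x+y+1}\to C_x\otimes C_y,\quad \eps_{-1}:C_{-1}\to\Ib
\]
which satisfy (co)associativity, (co)unitality and the Frobenius relations, for all indices for which these make sense. We write products by juxtaposition and units as $1$, and we omit subscripts which can be inferred. The symbol $e\otimes e'$ stands for any of the \textsl{copairings} $\kappa=\Delta\eta$ and $\kappa_x=\Delta_{x,-x}\eta_1$. In both $A$ and $C$ the axioms give
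\begin{equation}\label{eq:zigzag}
\eps(ue)\,e'=u=e\,\eps(e'u),\qquad \Delta(u)=ue\otimes e'.
\end{equation}
So the pairings $\eps(uv)$ are nondegenerate, $A$ is self-dual, and $C_{-x}$ is dual to $C_x$.

The \textsl{Nakayama automorphism} $N(u)=\eps(ue')\,e$ of $A$ or of $C_x$ is characterised by
\begin{equation}\label{eq:nak}
\eps(uv)=\eps(vN(u)).
\end{equation}
Its inverse is $u\mapsto\eps(eu)\,e'$. Applying \eqref{eq:nak} to a product, first as a whole and then factor by factor, shows that $N$ is multiplicative. Putting $u=1$ or $v=1$ gives $N(1)=1$ and $\eps N=\eps$. Hence $N$ preserves the pairings, and $N\otimes N$ fixes the copairings.

\begin{defn}\label{def:kn}
A \textsl{knowledgeable $\Lambda_r$-Frobenius algebra} consists of $A$ and $C$ as above, with $N^r=\id$ on $A$ and on every $C_x$, and of morphisms $\iota_x:C_x\to A$ and $\pi_x:A\to C_x$. Put
\[
h_{x,y}=\mu_{x,-x}(N^{y-1}\otimes\id)\kappa_x:\Ib\to C_{-1}.
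\]
For $u$ in $C_x$, $v$ in $C_y$ and $a$ in $A$ we require
\begin{align}
uv&=N^{x-1}(v)\,u&&\text{(commutativity)},\label{eq:comm}\\
N^x(u)&=u&&\text{(twist)},\label{eq:twist}\\
h_{x,y}&=h_{x-y,y}&&\text{(twist$'$)},\label{eq:twistp}\\
\iota(u)\,a&=N^{x-1}(a)\,\iota(u)&&\text{(knowledge)},\label{eq:know}\\
\eps(\iota(u)\,a)&=\eps(u\,\pi_{-x}(a))&&\text{(duality)},\label{eq:dual}\\
\iota_x\pi_x&=\mu\sigma(\id\otimes N^x)\Delta&&\text{(Cardy condition)},\label{eq:cardy}
\end{align}
and that $\iota$ is an equivariant algebra morphism:
\begin{equation}\label{eq:hom}
\iota(uv)=\iota(u)\iota(v),\qquad\iota(1)=1,\qquad\iota N=N\iota.
\end{equation}
A \textsl{morphism} of such algebras is a family of morphisms $A\to A'$, $C_x\to C'_x$ commuting with all structure maps.
\end{defn}

\begin{rmk}\label{rmk:axiom}
Apart from \eqref{eq:hom}, these are the conditions of \cite[Sec.\,4.1]{SS}. The second form of commutativity listed there, $uv=vN^{1-y}(u)$, follows from \eqref{eq:comm} by exchanging the roles of $u$ and $v$. For $r=1$, condition \eqref{eq:hom} is part of the definition in \cite{LP}, which \cite{SS} states to be a special case of its own.

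Condition \eqref{eq:hom} holds in $\Bord$ (Lemma~\ref{lem:trees}), but it does not follow from the others. To see this, take $A=C_x=\Cb$ with all structure maps the identity, and $\iota_x=\pi_x=-1$.

The equivariance cannot be omitted either, as the following example with $r=2$ in super vector spaces shows. Let $C_1=\Cb[s]/(s^2)$ with $\eps(1)=0$, $\eps(s)=1$. Let $C_0$ be the orthogonal sum of a 4-dimensional space $V$ with a nondegenerate symmetric form and a symplectic plane $W$, all even. Put $uv=\langle u,v\rangle s$ and $su=us=0$ for $u,v\in C_0$. Then $N=-1$ on $W$, $N=1$ on $V$ and $C_1$, and $h_{0,1}=h_{1,1}=2s$. Let $A$ be the exterior algebra on odd generators $\theta_1,\theta_2$, with $\eps$ the coefficient of $\theta_1\theta_2$. Put $\iota(1)=1$, $\iota(s)=0$ and $\iota_0(u)=\langle u,u_0\rangle\theta_1\theta_2$ for some $0\ne u_0\in W$, and define $\pi$ by \eqref{eq:dual}. Both sides of \eqref{eq:cardy} vanish, and every condition holds except $\iota N=N\iota$.
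\end{rmk}

Two of the axioms have more convenient forms.

\begin{lemma}\label{lem:forms}
\begin{enumerate}
\item Given \eqref{eq:twist}, the condition \eqref{eq:twistp} is equivalent to
\begin{equation}\label{eq:S}
h_{x,y}=h_{y,-x}.
\end{equation}
\item Given \eqref{eq:dual}, the condition \eqref{eq:know} is equivalent to
\begin{equation}\label{eq:cyc}
\pi_x(ab)=\pi_x(bN^{-x}(a)).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The twist gives $h_{x,y}=h_{x,y+x}$. With \eqref{eq:twistp} we get $h_{x,y}=h_{x,y-x}=h_{y,y-x}=h_{y,-x}$. With \eqref{eq:S} we get $h_{x,y}=h_{-y,x}=h_{-y,x-y}=h_{x-y,y}$.

For the second part, pair both sides of \eqref{eq:cyc} with $u$ in $C_{-x}$. By \eqref{eq:dual} and \eqref{eq:nak}, the results are $\eps(\iota(u)ab)$ and $\eps(N^{-x-1}(a)\iota(u)b)$. They agree exactly when \eqref{eq:know} holds for $C_{-x}$.
\end{proof}

\begin{lemma}\label{lem:pi}
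In a knowledgeable $\Lambda_r$-Frobenius algebra we have
\begin{gather}
\pi N=N\pi,\qquad \eps=\eps_{-1}\pi_{-1},\qquad \iota_x(u)=\eps(u\,\pi_{-x}(e))\,e',\label{eq:easy}\\
\pi_x(ae)\otimes\pi_y(e'b)=\Delta_{x,y}\,\pi_{x+y+1}(ab),\label{eq:merge}\\
\pi_z(N^x(e')\,a\,e\,b)=\pi_x(a)\,\pi_{z-x+1}(b).\label{eq:split}
\end{gather}
\end{lemma}

\begin{proof}
The identities \eqref{eq:easy} follow from duality together with $\iota N=N\iota$, $\iota(1)=1$ and \eqref{eq:zigzag}, respectively.

For \eqref{eq:merge}, put $c=\pi(ab)$ and pair the two outputs with $u$ and $v$. The left side gives
\[
\eps(\iota(u)ae)\,\eps(\iota(v)e'b)=\eps(\iota(u)\,ab\,N\iota(v))=\eps(\iota(v)\iota(u)ab)=\eps(vuc).
\]
The right side gives $\eps(uce)\,\eps(ve')=\eps(ucN(v))=\eps(vuc)$.

For \eqref{eq:split}, put $c=\pi_x(a)$. The Cardy condition says that $\iota(c)=N^x(e')ae$. Pairing the left side with $v$ therefore gives $\eps(\iota(v)\iota(c)b)=\eps(vc\,\pi(b))$.
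\end{proof}

\subsection{Standard words}

Let $\Fc$ be the strict symmetric monoidal category with generating objects $A$ and $C_x$, and with the generating morphisms and relations of Definition~\ref{def:kn}.

\begin{defn}
We single out four classes of morphisms in $\Fc$. Below, $\tau$ is a permutation, the exponents $k_i\in\Zb/r$ are arbitrary, and an empty product is $1$.
\begin{enumerate}
\item A \textsl{product word} has the form $N^{k_1}(u_{\tau(1)})\cdots N^{k_n}(u_{\tau(n)})$, with $n\ge0$ inputs in $C$.
\item A \textsl{boundary word} has the form $\pi_x\big(N^{k_1}(a_{\tau(1)})\cdots N^{k_m}(a_{\tau(m)})\big)$, with $m\ge0$ inputs in $A$.
\item A \textsl{closed word of genus $g$} has the form $p\circ(\kappa_{x_1}\otimes\cdots\otimes\kappa_{x_g}\otimes\id)$, with $p$ a product word.
\item A \textsl{standard word} has the form $\eps_{-1}\circ q\circ(b_1\otimes\cdots\otimes b_l\otimes\id)\circ\tau$, with $q$ a closed word and $b_1,\dots,b_l$ boundary words, $l\ge0$.
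\end{enumerate}
\end{defn}

A word is a morphism, not an expression for it. Each class is stable under permuting inputs and under composing with powers of $N$ at an input or output. Feeding a closed word into an input of a closed word gives a closed word, and the genera add.

\begin{prop}\label{prop:span}
Every morphism $X\to\Ib$ in $\Fc$ is, up to a permutation of its inputs, a tensor product of standard words.
\end{prop}

\begin{proof}
Let $\mathcal W$ be the set of morphisms of this form. It contains $\id_\Ib$, the empty tensor product. So it suffices to show that $\mathcal W$ is stable under precomposition with each generator, tensored with identities. By \eqref{eq:zigzag} and \eqref{eq:easy}, we may replace the comultiplications and $\iota$ by the copairings in the list of generators.

\textsl{Generators of $C$.} The counit adds a new factor. The product and the unit are absorbed into a product word. A copairing with both legs in one factor raises the genus of that factor. Suppose its legs $e,e'$ lie in different factors. By commutativity we can reorder the letters of a product word at the cost of changing exponents. So we can make $e$ the last letter of its product word and $e'$ the first letter of the other. Using $\eps N=\eps$, we can make their exponents zero. Then $\eps(ue)\,\eps(e'v)=\eps(uv)$ merges the two factors into one standard word. It follows that $\mathcal W$ is also stable under $\Delta_{x,y}$.

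\textsl{Boundary words.} These preserve $\mathcal W$ by definition. This covers $\pi_x$.

\textsl{Generators of $A$.} The counit $\eps=\eps_{-1}\pi_{-1}$ adds a new factor. The product and the unit are absorbed into a boundary word. It remains to treat the copairing, whose legs enter boundary words. By \eqref{eq:cyc} we can rotate the letters of such a word at the cost of changing exponents.

If the legs enter different boundary words, make $e$ the last letter of one and $e'$ the first letter of the other. Using $\pi N=N\pi$, move their exponents to the outputs, where they are absorbed into product words. By \eqref{eq:merge}, the two boundary words then become a single one followed by $\Delta_{x,y}$.

If the legs enter the same boundary word, make $e'$ its first letter. Since $N\otimes N$ fixes $\kappa$, we can make the exponent of $e$ zero. By \eqref{eq:split}, the word then becomes two boundary words followed by a product in $C$.

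In both cases the result is an element of $\mathcal W$ precomposed with a generator of $C$ and then with boundary words. So it lies in $\mathcal W$.
\end{proof}

\section{Open-closed \texorpdfstring{$r$}{r}-spin topological field theories}\label{sec:tft}

\subsection{The generating algebra in \texorpdfstring{$\Bord$}{Bord}}

We take $A=I$ and $C_x=S_x$. The surfaces underlying the generators are the usual ones. They are discs with parametrised intervals for $A$, and holed spheres for $C$. For $\iota_x$ and $\pi_x$ they are annuli with a parametrised circle on one side and one interval on the other.

Draw the string diagram of a generator in the plane, running upwards. Embed a ribbon neighbourhood of it in the surface, preserving orientation, so that its ends arrive at the base points in the direction of time. We call the embedded diagram the \textsl{spine}. Give the ribbon the $r$-spin structure induced from the plane, and extend it over the parametrised circles with the prescribed labels.

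For the generators of $A$ the ribbon is the whole surface. For $\iota_x$ and $\pi_x$ the surface retracts onto the union of the ribbon and the circle. For the generators of $C$ one disc remains to be filled in. By Poincar\'e--Hopf, the structure extends over this disc if and only if
\[
\textstyle\sum_{\mathrm{out}}x-\sum_{\mathrm{in}}x=\chi(\Sigma)\quad\text{in }\Zb/r,
\]
which holds for all four of them. By (H2), this defines each generator uniquely.

In a composite of generators the spines join up to a copy of the string diagram. Near this copy, $w$ is the rotation number in the planar picture. The diagram of $N$ is a strand with one clockwise curl. So $N$ is the strip or cylinder whose spine has holonomy $1$, that is, a deck transformation. If we draw $N^k$ as a dot on a strand, it adds $k$ to the holonomy of a curve running up through it.

\begin{lemma}\label{lem:trees}
These bordisms make $I$ a Frobenius algebra and $\{S_x\}$ a graded Frobenius algebra. They satisfy $N^r=\id$, \eqref{eq:dual} and \eqref{eq:hom}.
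\end{lemma}

\begin{proof}
The relations $N^r=\id$ and $\iota N=N\iota$ hold because $N$ is a deck transformation. In each remaining relation, the two sides are planar trees with the same ends in the same order, so their ribbons are isotopic in the plane. Either the surface is the ribbon itself, or it is a holed sphere with exactly one end on each boundary component. In the second case the complement of the ribbon is a disc. In both cases the identification of the ribbons extends to a diffeomorphism of bordisms. It preserves holonomy on the ribbon and on the parametrised circles. These generate $H_1(\Sigma,P)$, so (H2) applies.
\end{proof}

The next lemma will be used twice, first to verify relations and then to show that they suffice.

\begin{lemma}\label{lem:models}
\begin{enumerate}
\item Let $\Sigma$ be marked by $D_n$. Let $u_i$ be the input at the $i$-th hole, $x_i$ its label, and $k_i=w(\gamma_i)$. Then
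\[
\Sigma=N^{k_1}(u_1)\cdots N^{k_n}(u_n).
\]
Changing the marking by a Dehn twist about the $i$-th hole changes $k_i$ by $\pm x_i$. Changing it by the $i$-th half twist replaces $N^{k_i}(u_i)N^{k_{i+1}}(u_{i+1})$ by $N^{k_{i+1}+x_i-1}(u_{i+1})N^{k_i}(u_i)$.
\item Let $\Sigma$ be marked by $E_m$, with outgoing label $x$ and $k_i=w(\gamma_i)$. Then
\[
\Sigma=\pi_x\big(N^{k_1}(a_1)\cdots N^{k_m}(a_m)\big).
\]
Changing the marking by the rotation moves the first letter to the end and changes its exponent to $k_1-x$.
\item Let $T$ be a torus with one hole, which is an outgoing circle. Let $\alpha,\beta$ be oriented simple closed curves in $T$ which meet once, with $\alpha$ crossing $\beta$ from left to right. Then $T=h_{w(\alpha),w(\beta)}$, by an equivalence under which $\alpha$ is the first output circle of the copairing.
\end{enumerate}
\end{lemma}

\begin{proof}
In parts 1 and 2, the right-hand side has a marking in which the $\gamma_i$ follow the spine, and so have holonomy $k_i$. The $\gamma_i$ and the parametrised circles generate $H_1(\Sigma,P)$, so the equalities follow from (H2). To follow the changes of marking, write $w=\rot+c$ on the planar model. By (H1), $c$ is a homomorphism on $H_1(\Sigma,P)$. On a clockwise boundary circle with label $x$ it takes the value $x-1$.

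A Dehn twist adds one turn around the $i$-th hole to $\gamma_i$. This changes $\rot$ by $\pm1$ and $c$ by $\pm(x_i-1)$, with the same sign.

After the half twist, the new $(i+1)$-st arc is $\gamma_i$. The new $i$-th arc starts at the old hole $i+1$, passes below the old hole $i$, and rises on its left. It has $\rot=0$, and it differs in homology from $\gamma_{i+1}$ by a clockwise loop around hole $i$. Its holonomy is thus $k_{i+1}+x_i-1$.

After the rotation, the new arcs are $\gamma_2,\dots,\gamma_m$, followed by an arc which starts at the first interval and runs once counterclockwise around the hole. The holonomy of this last arc is $k_1-1-(x-1)$.

For part 3, let $\alpha_0$ be the first output circle of the copairing in $h_{x,y}$. Let $\beta_0$ be the loop in the spine, oriented upwards through $N^{y-1}$. Then $\alpha_0$ crosses $\beta_0$ from left to right, and $w(\alpha_0)=x$. Since $\beta_0$ is a clockwise loop in the plane, $w(\beta_0)=1+(y-1)=y$. The complement of $\alpha\cup\beta$ in $T$ is a collar of the boundary, and likewise for $\alpha_0\cup\beta_0$. So some diffeomorphism of bordisms takes $(\alpha_0,\beta_0)$ to $(\alpha,\beta)$. These curves generate $H_1(T,P)$, and (H2) applies.
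\end{proof}

\begin{prop}
The pair $(I,\{S_x\})$ is a knowledgeable $\Lambda_r$-Frobenius algebra in $\Bord$.
\end{prop}

\begin{proof}
Part 1 of Lemma~\ref{lem:models} gives the twist and commutativity, and part 2 gives \eqref{eq:cyc}. Part 3, applied to $(\alpha,\beta)$ and to $(\beta,\alpha^{-1})$, gives \eqref{eq:S}. By Lemmas~\ref{lem:forms} and~\ref{lem:trees}, only the Cardy condition remains.

Both sides of \eqref{eq:cardy} are annuli with the incoming interval on one boundary component and the outgoing interval on the other. By (H2), such a bordism is determined by the pair $(w(\gamma),w(\alpha))$, where $\gamma$ is an embedded arc from input to output and $\alpha$ is a core circle crossing $\gamma$ from left to right. For $\iota_x\pi_x$, take $\gamma$ to be the spine. The pair is $(0,x)$.

For $\mu\sigma(\id\otimes N^x)\Delta$, let $\gamma$ follow the undotted strand, so that $w(\gamma)=0$. Let $\alpha$ run up the dotted strand and down the other. It joins $\gamma$ from the left at $\mu$ and leaves it to the right at $\Delta$, so it is correctly oriented. In the plane it is a figure eight, which has rotation number $0$, and it runs up through $N^x$. Hence $w(\alpha)=x$.
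\end{proof}

We obtain a symmetric monoidal functor $G:\Fc\to\Bord$.

\subsection{The presentation of \texorpdfstring{$\Bord$}{Bord}}

Call a bordism \textsl{of closed type} if it is connected, its boundary consists of parametrised circles, and exactly one of these is outgoing.

\begin{prop}\label{prop:unique}
Each of the following morphisms of $\Bord$ is the image under $G$ of exactly one word of the stated kind:
\begin{enumerate}
\item a bordism of closed type and genus zero, of a product word;
\item a bordism which admits a marking by some $E_m$, of a boundary word;
\item a bordism of closed type and genus $g$, of a closed word of genus $g$;
\item a connected bordism with empty target, of a standard word.
\end{enumerate}
\end{prop}

\begin{proof}
\textsl{Parts 1 and 2.} By Lemma~\ref{lem:models}, every marking of $\Sigma$ yields a word with image $\Sigma$. Every such word arises in this way, from the marking given by its spine. By (T2) and (T3), any two markings are related by Dehn twists, half twists and rotations. By the lemma, these change the expression for the word by \eqref{eq:twist}, \eqref{eq:comm} and \eqref{eq:cyc}, respectively, all of which hold in $\Fc$. For $E_0$ the only candidate is $\pi_x(1)$.

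\textsl{Part 3.} We use induction on $g$. The case $g=0$ is part 1, so let $g\ge1$.

Let $\alpha$ be an oriented nonseparating curve in $\Sigma$, and put $x=w(\alpha)$. An annular neighbourhood of $\alpha$ can be parametrised as a copy of $\kappa_x$ with first output circle parallel to $\alpha$. This writes $\Sigma=\Sigma_\alpha\circ(\kappa_x\otimes\id)$, with $\Sigma_\alpha$ of closed type and genus $g-1$. By induction, $\Sigma_\alpha$ is the image of a unique closed word $q$. Put
\[
q_\alpha=q\circ(\kappa_x\otimes\id).
\]
By (T1) and (H3), the isotopy class of $\alpha$ determines $\Sigma_\alpha$ up to a deck transformation of the annulus, that is, up to composition with $N^k\otimes N^k$. By uniqueness, $q$ changes in the same way. Since $N\otimes N$ fixes $\kappa_x$, the word $q_\alpha$ depends only on the isotopy class of $\alpha$. Every closed word with image $\Sigma$ is some $q_\alpha$, where $\alpha$ comes from its first copairing. It remains to show that $q_\alpha$ is independent of $\alpha$.

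Suppose that $\alpha$ and $\beta$ meet once, with $\alpha$ crossing $\beta$ from left to right. Put $x=w(\alpha)$ and $y=w(\beta)$. A neighbourhood of $\alpha\cup\beta$ is a one-holed torus $T$, and $\Sigma=\Sigma'\circ(T\otimes\id)$ with $\Sigma'$ of closed type and genus $g-1$. Let $q'$ be the closed word for $\Sigma'$. By part 3 of Lemma~\ref{lem:models}, the closed word $q'\circ(h_{x,y}\otimes\id)$ has image $\Sigma$, and the copairing in $h_{x,y}$ is a neighbourhood of $\alpha$. So this word is $q_\alpha$. The same argument applies to the pair $(\beta,\alpha^{-1})$. With \eqref{eq:S} we obtain
\[
q_\alpha=q'\circ(h_{x,y}\otimes\id)=q'\circ(h_{y,-x}\otimes\id)=q_\beta.
\]
Applied to $(\beta,\alpha^{-1})$, this equality also gives $q_\beta=q_{\alpha^{-1}}$, so orientations do not matter. By Lemma~\ref{lem:curves}, all the $q_\alpha$ coincide.

\textsl{Part 4.} Cut out a small disc in the interior of $\Sigma$. Also cut off a collar of every boundary component which is not a parametrised circle. This gives
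\[
\Sigma=\eps_{-1}\circ Q\circ(B_1\otimes\cdots\otimes B_l\otimes\id)\circ\tau,
\]
where $Q$ is of closed type and each $B_i$ admits a marking by some $E_m$. Free boundary circles correspond to $m=0$. Parts 2 and 3 now provide a standard word with image $\Sigma$, and every such word comes from a decomposition of this kind.

By (T1) and (H3), the pieces are unique up to reordering and up to deck transformations at the cuts. By the uniqueness in parts 2 and 3, their words change by the same permutations and powers of $N$. These cancel in the composite, using $\eps N=\eps$ at the disc.
\end{proof}

\begin{theorem}\label{thm:main}
For every $r\ge0$, the functor $G:\Fc\to\Bord$ is an equivalence of symmetric monoidal categories. In other words, the knowledgeable $\Lambda_r$-Frobenius algebra $(I,\{S_x\}_{x\in\Zb/r})$ freely generates $\Bord$.
\end{theorem}

\begin{proof}
Every object of $\Bord$ is a disjoint union of copies of $I$ and the $S_x$, so $G$ is essentially surjective. Every object of $\Fc$ has a dual, and $G$ preserves duals. It therefore suffices to show that $G$ is bijective on morphisms $X\to\Ib$.

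For surjectivity, apply part 4 of Proposition~\ref{prop:unique} to each component of a bordism. For injectivity, take two morphisms with the same image. By Proposition~\ref{prop:span}, both are tensor products of standard words, and the images of the factors are the connected components of the bordism. By Proposition~\ref{prop:unique}, corresponding factors are equal. Hence the two morphisms are equal.
\end{proof}

\begin{cor}
Let $\Sc$ be a symmetric monoidal category. Evaluation on the generators is an equivalence from the category of symmetric monoidal functors $\Bord\to\Sc$ to the category of knowledgeable $\Lambda_r$-Frobenius algebras in $\Sc$.
\end{cor}

\begin{proof}
With $\Fc$ in place of $\Bord$, this is the universal property of $\Fc$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{rmk}
The theorem does not depend on our choice of $r$-spin structures on the generators, which in \cite{SS} are specified by marked cell decompositions instead. Let primes denote any other choice, on the same oriented bordisms, which satisfies Definition~\ref{def:kn}.

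The units and counits agree with ours by (H2). On $I$ we have $\mu'=\mu(N^j\otimes N^k)$, and unitality forces $\mu'=\mu$. Next, $\iota'_x=\iota_xN^{j_x}$ for some $j_x$. After conjugating by the automorphisms $N^{j_x}$ of the $S_x$, we may assume that $\iota'=\iota$. Then $\iota\mu'_{x,y}=\iota\mu_{x,y}$ by \eqref{eq:hom}. Cutting off the collar again gives $\mu'_{x,y}=N^j\mu_{x,y}$ with $\iota N^j=\iota$. As the mapping classes of the annulus are powers of the Dehn twist, $j$ is a multiple of the label, so $N^j=\id$. The remaining generators are determined by \eqref{eq:zigzag} and \eqref{eq:dual}. Thus the two algebras are isomorphic. The mirror convention for ordering inputs differs from ours by the automorphism of $\Bord$ which reflects all surfaces.
\end{rmk}

\phantomsection
\end{document}
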